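\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Efficient Exit Waves: Team Search with Arbitrary Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We solve the social planner's problem in the collective search model of Cetemen, Urgun, and Yariv for arbitrary costs. They identify the optimal sequence of alliances when costs are proportional and search scopes are interior. In general, the sequence consists of the corners of a convex envelope, and each exit wave stops as a single searcher would. A greedy algorithm finds it, in polynomial time when scope sets are finite. The solution covers all positive welfare weights and all technologies with complementarities, and the sequence does not depend on the reward process. Complementarity cannot be dropped. When speed is a function of total scope, a deterministic order of exits is optimal for every team if and only if that function is convex.

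\section{Introduction}

A research team that runs into a string of disappointments has to decide whom to let go. Each departure saves one member's costs, but it also slows the work of those who stay. The value of keeping a member thus depends on who else is kept, now and later.

\citet{CUY}, henceforth CUY, study this trade-off for a team that searches along a Brownian path.\footnote{Statements and numbers attributed to CUY refer to the 2021 arXiv version. The published version describes the control as search speed and considers complementarities between members.} Their Propositions 3 and 4 describe the optimal scopes and stopping boundaries for a given sequence of alliances, and state that the optimal sequence is deterministic. Which sequence is optimal is a problem over all ordered partitions of the team. Their Proposition 5 solves it when cost functions are proportional and scopes are interior, so that the ranking of agents is known in advance. They leave the general case open.

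This paper solves the general case. For each alliance size, find the lowest cost at which an alliance of that size covers a unit of distance along the path, and take the lower convex envelope of these numbers. We show that the alliances at the envelope's corners are nested. They form the optimal sequence, and the envelope's slopes give the stopping boundaries. Costs need not be ordered, convex, or smooth. Scopes need not be interior, welfare weights may differ, and the planner is not confined to Markov policies.

The solution separates who leaves from when they leave. The alliances and their scopes depend only on costs, weights, and technology. The reward process enters only through one single-agent stopping problem per wave. In particular, the same sequence is optimal when agents share a concave utility for their best discovery, a case CUY raise for future work.

The sequence is also easy to find. With CUY's technology and equal weights, $N$ one-dimensional maximizations suffice. For every technology with complementarities and finite scope sets, a greedy algorithm finds it in polynomial time.

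One would like the same description to hold for all technologies. In the last part of the paper we show that it does not, and we identify the boundary. With fixed scopes, complementarity is necessary as well as sufficient for a deterministic order of exits to be optimal in all environments. Without it, the planner may gain by letting the search results decide who leaves next, and her problem can be NP-hard.

\section{Literature Review}

Search along a Brownian path goes back to \citet{Callander}. \citet{UY} study a forward-looking single searcher, and CUY study teams. We take from these two papers the idea that scopes should minimize cost per unit of speed. We also take from CUY the drawdown formula for a given sequence and the idea of building the sequence from its last alliance backwards. The single-agent Brownian problem is solved by \citet{DS}; see \citet{Peskir} for more general maximum processes. \citet{Xu} and \citet{AY} analyze equilibrium exits in other stochastic environments.

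The planner faces a multiple stopping problem. \citet{KQR} reduce such problems to single stopping problems by induction, which here would require a value function for every subset of the team. \citet{HTZ} obtain ordered stopping times in an exit-contract problem with ranked agents. Our use of a convex envelope resembles ironing in \citet{Myerson}.

Nested solutions of parametric problems are classical when the objective is submodular \citep{Topkis,Fujishige}. Related decompositions appear in scheduling \citep{Sidney}. \citet{FLV} build theirs by repeatedly maximizing the ratio of a supermodular to a submodular function, and our algorithm uses the same device. These results do not give our nesting result directly, because cost per unit of speed is neither monotone nor submodular. Our counterexamples use the value of waiting near a point of indifference between two irreversible options, an effect identified by \citet{DMV}.

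\section{A Model of Collective Search}

There are $N$ agents. While active, agent $i$ uses a scope $x_i$ in a nonempty compact set $\Sigma_i\subset(0,\infty)$ and pays a flow cost $c_i(x_i)>0$, where $c_i$ is continuous. After she exits, $x_i=0$ and $c_i(0)=0$. A \emph{profile} is an element $x$ of $\X=\prod_i(\{0\}\cup\Sigma_i)$. Its \emph{alliance} is $A(x)=\{i:x_i>0\}$. Scopes are \emph{fixed} if every $\Sigma_i$ is a singleton, in which case we identify profiles with alliances.

Under profile $x$, the team moves along the search path at speed $F(x)$. The \emph{technology} $F$ is continuous and strictly increasing in each coordinate, with $F(0)=0$. We call it \emph{complementary} if
\[
F(x\vee z)+F(x\wedge z)\ge F(x)+F(z)\qquad\text{whenever }x\wedge z\neq0,
\]
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Any convex increasing function of $\sum_ix_i$ qualifies. So does $(\sum_ia_ix_i^{\rho})^{\gamma/\rho}$ with $a_i>0$ and $0<\rho\le\gamma$.

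\subsection{Policies and Payoffs}

We index the path by the distance $s$ traveled, so that $ds=F(x)\,dt$. An agent who exits at distance $s$ receives $R_s$. The process $R$ is right-continuous and adapted to a filtration satisfying the usual conditions.

A \emph{policy} consists of integrable stopping times $\tau_1,\dots,\tau_N$ and a progressively measurable process of profiles with $A(x_s)=\{i:s<\tau_i\}$. Integrability is equivalent to finite expected costs. Agent $i$'s payoff is
\[
\E\Big[R_{\tau_i}-\int_0^{\tau_i}\frac{c_i(x_{i,s})}{F(x_s)}\,ds\Big].
\]
A policy has a \emph{deterministic order} if, almost surely, all the alliances it uses belong to one fixed chain of nested sets.

The \emph{solo problem} at cost $k>0$ is
\[
V(k)=\sup_\tau\E[R_\tau-k\tau],
\]
taken over integrable stopping times. We assume that $R_\tau$ is integrable for each such $\tau$ and that the supremum is attained.

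\subsection{The Brownian Benchmark}

In the \emph{Brownian benchmark}, $X$ is a Brownian motion with unit variance and $R_s=M_s=M_0\vee\max_{r\le s}X_r$. The \emph{drawdown} is $Y_s=M_s-X_s$.

CUY's model is the benchmark with $M_0=X_0=0$, $F(x)=(\sum_ix_i)^2$, a common interval of scopes, and smooth, increasing, convex costs. Indeed, their discovery process is a continuous martingale with quadratic variation $\int F(x)\,dt$. By the Dambis--Dubins--Schwarz theorem, it is a Brownian motion when indexed by distance. Our bounds for the benchmark hold in any filtration, so they apply to all of their policies.

\section{The Social Planner's Problem}

\subsection{The Social Objective}

The planner maximizes the sum of payoffs with weights $w_i>0$. CUY's planner has $w_i=1$. Let $w(A)=\sum_{i\in A}w_i$, let $\bar w$ be the weight of the whole team, and define
\[
w(x)=w(A(x)),\qquad C(x)=\sum_iw_ic_i(x_i),\qquad K(x)=\frac{C(x)}{F(x)},\qquad K(0)=0.
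\]
Thus $K(x)$ is the social cost of a unit of distance, and welfare is
\begin{equation}\label{eq:welfare}
\E\Big[\sum_iw_iR_{\tau_i}-\int_0^\infty K(x_s)\,ds\Big].
\end{equation}

Let $\hat K$ be the largest convex function on $[0,\bar w]$ such that $\hat K(w(x))\le K(x)$ for all $x$. It is piecewise linear. Denote its corners by $0=n_0<n_1<\dots<n_J=\bar w$, and its slope on $[n_{j-1},n_j]$ by $k_j$, so that $0<k_1<\dots<k_J$. By compactness, for each $j$ there is a \emph{corner profile} $x^j$ with
\[
w(x^j)=n_j,\qquad K(x^j)=\hat K(n_j).
\]
Write $A_j=A(x^j)$. Alliances are numbered from the end of the search: $A_0$ is empty and $A_J$ is the whole team.

\subsection{Optimal Team Search}

Corner profiles solve a static problem: $x^j$ maximizes $w-\lambda K$ whenever $1/k_{j+1}\le\lambda\le1/k_j$, with the conventions $1/k_{J+1}=0$ and $1/k_0=\infty$. The static problem ignores the fact that exit is irreversible. Our first result shows that its solutions respect irreversibility anyway.

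\begin{proposition}[Nested Alliances]\label{prop:nested}
Suppose $F$ is complementary and $0<\lambda<\mu$. If $x$ maximizes $w-\lambda K$ and $z$ maximizes $w-\mu K$, then $A(z)\subseteq A(x)$. If the inclusion is strict, then $z\le x$.
\end{proposition}

The function $K$ is not submodular even in CUY's model: with unit scopes and costs, $K(A)=1/|A|$. The proof shows that the submodular inequality nevertheless holds for pairs of optimal profiles. Roughly, an agent whom the planner releases adds more in costs than she saves the others by speeding them up. Later alliances are slower and have a lower cost per distance. Her costs then weigh more, and her contribution to speed is worth less, so the planner never wants her back.

We can now state the main result.

\begin{proposition}[Optimal Alliance Sequence]\label{prop:main}
Suppose $F$ is complementary. Let $\theta_j$ solve the solo problem at cost $k_j$, and set $\theta_{J+1}=0$.
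\begin{enumerate}
\item[(i)] The alliances $A_j$ do not depend on the choice of corner profiles. Moreover, $A_1\subsetneq\dots\subsetneq A_J$, $x^1\le\dots\le x^J$, and $\theta_1\ge\dots\ge\theta_J$ almost surely.
\item[(ii)] It is optimal to use $x^j$ on $[\theta_{j+1},\theta_j)$ and to release the wave $A_j\setminus A_{j-1}$ at $\theta_j$. Optimal welfare is
\[
W=\sum_{j=1}^J(n_j-n_{j-1})\,V(k_j).
\]
\item[(iii)] If each $\theta_j$ is almost surely unique, every optimal policy has these exit times.
\end{enumerate}
\end{proposition}

To see why, replace the true cost $K$ by the lower cost $\hat K$, which depends only on the weight still active. The problem then splits into solo problems, one for each unit of weight. A unit in $[n_{j-1},n_j]$ pays the marginal cost $k_j$, so all such units stop together. The relaxed solution therefore visits only corners, where $\hat K$ and $K$ agree. Proposition \ref{prop:nested} makes it feasible.

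The profiles $x^j$ are defined without reference to $R$. The same alliances and scopes are thus optimal for a common utility $u(M_s)$, or for the best of independent draws arriving along the path, provided the solo problems have solutions. Part (i) also shows that every agent's scope weakly falls along the optimal path. CUY's Corollary 3 obtains declining scopes under log-convexity and interiority.

\begin{corollary}[Optimal Drawdowns]\label{cor:brown}
In the Brownian benchmark with complementary $F$, every optimal policy releases $A_j\setminus A_{j-1}$ the first time the drawdown is at least
\[
d_j=\frac1{2k_j}=\frac{w(A_j\setminus A_{j-1})}{2\,\big(K(x^j)-K(x^{j-1})\big)}.
\]
Optimal welfare is
\begin{equation}\label{eq:integral}
W=\bar wM_0+\int_{Y_0}^\infty\max_{x\in\X}\big[w(x)-2yK(x)\big]\,dy.
\end{equation}
\end{corollary}

The corollary applies to every subteam and every initial drawdown, so it gives the planner's value function at all states.

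\subsection{Finding the Optimal Sequence}

\begin{proposition}[Greedy Sequencing]\label{prop:greedy}
Suppose $F$ is complementary. Start from $x^0=0$. Given $x^{j-1}$, minimize
\[
\frac{K(x)-K(x^{j-1})}{w(x)-w(x^{j-1})}\qquad\text{over }x\ge x^{j-1}\text{ with }A(x)\neq A(x^{j-1}).
\]
The minimum is $k_j$, and any minimizer of largest weight is a corner profile $x^j$.

Suppose also that each $\Sigma_i$ has at most $q$ elements, and that weights, costs, and speeds are integers at most $H$. Then all the $k_j$ and $x^j$ can be computed in time polynomial in $N$, $q$, and $\log H$, given an oracle for $F$.
\end{proposition}

With CUY's technology, the envelope has a formula. Let $\pi_i(p)=\max_{\sigma\in\Sigma_i}[p\sigma-c_i(\sigma)]$ be agent $i$'s profit if she could sell scope at price $p$. Let $\Pi_m(p)$ be the sum of the $m$ largest profits.

\begin{corollary}[Ranking by Profits]\label{cor:price}
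Suppose $F(x)=(\sum_ix_i)^2$ and $w_i=1$. Then $\hat K$ is the lower convex envelope of $(0,0)$ and the points $(m,K_m)$, $m=1,\dots,N$, where
\[
\frac1{4K_m}=\max_{p>0}\frac{\Pi_m(p)}{p^2}.
\]
At a corner $m$, the optimal alliance consists of the $m$ most profitable agents at a maximizing price, each using a profit-maximizing scope.
\end{corollary}

If scope sets coincide and cost functions are ordered pointwise, the ranking of profits is the same at all prices. Proposition \ref{prop:greedy} then reduces to the procedure in CUY's Proposition 5. In general, the ranking changes with the price.\footnote{For CUY's interval of scopes, rounding down to a geometric grid of ratio $1+\eps$ multiplies $K$ by at most $(1+\eps)^2$. By \eqref{eq:integral}, the optimum on the grid is within that factor of optimal welfare.}

\subsection{Comparing Optimal and Equilibrium Exit Waves}

In CUY's equilibrium, each member $i$ of an alliance with profile $e$ minimizes her own cost per distance, and the alliance lasts until the drawdown reaches $\min_iF(e)/(2c_i(e_i))$. Their Corollary 4 compares drawdowns for alliances that occur both in equilibrium and at the optimum. We can compare the two paths even when they use different alliances.

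\begin{corollary}[Longer Optimal Search]\label{cor:compare}
Consider CUY's model with $w_i=1$ and log-convex costs. Let $x$ be the planner's profile when the largest drawdown so far is $y>0$. Let $e$ be a profile in which every $i\in A(e)$ minimizes $c_i(e_i)/F(e)$ over $\Sigma_i$, given the others' scopes, and has $y<F(e)/(2c_i(e_i))$. Then $A(e)\subseteq A(x)$ and $F(e)\le F(x)$.
\end{corollary}

Along any given path, then, every agent searches at least as far at the optimum as in equilibrium.

The planner need not release the agent with the highest cost first. Take $F(x)=(\sum_ix_i)^2$, unit weights, fixed scopes $(10,1,10)$, and costs $(10,9,2)$. Then $K_1=1/50$, $K_2=3/100$, and $K_3=1/21$. The planner releases agent 2 at drawdown $1050/37\approx28.4$, and agents 1 and 3 at $100/3$. Under the equilibrium rule, agent 1 leaves at $22.05$, agent 2 follows at once, and agent 3 leaves at $25$.

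\section{Team Search without Complementarities}

Is complementarity needed for a deterministic order of exits? The next result shows that it is, in two senses.

\begin{proposition}[Deterministic Order and Complementarity]\label{prop:sharp}
Consider the Brownian benchmark with fixed scopes.
\begin{enumerate}
\item[(i)] Fix a technology $F$. A policy with a deterministic order is optimal for all weights, costs, and initial drawdowns if and only if $F$ is complementary.
\item[(ii)] Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous, strictly increasing, and differentiable on $(0,\infty)$, with $\Phi(0)=0$. Let $F(x)=\Phi(\sum_ix_i)$, $w_i=1$, and $Y_0=0$. A policy with a deterministic order is optimal for all team sizes, scopes, and costs if and only if $\Phi$ is convex.
\end{enumerate}
\end{proposition}

For $\Phi(S)=S^\gamma$, the dividing line is $\gamma=1$; CUY's model has $\gamma=2$. They remark that their analysis extends to general differentiable aggregators of scopes. Part (ii) shows that the determinism in their Proposition 4 does not extend that far.

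Without complementarities, one alliance may be best at moderate drawdowns while another, not contained in it, is best at larger ones. Near the point of indifference, the planner gains by keeping both available and waiting. She chooses the first if results improve and the second if they worsen. An exit can then be triggered by good news.

\begin{proposition}[Hardness]\label{prop:hard}
Consider the Brownian benchmark with $M_0=X_0=0$, $F(x)=(\sum_ix_i)^{1/2}$, and rational fixed scopes, costs, and weights. Deciding whether optimal welfare exceeds a given rational number is NP-hard.
\end{proposition}

\section{Conclusions and Discussion}

With complementarities, efficient team search is described by one convex envelope. Its corners are the alliances, and its slopes are the costs in the single-agent problems that time the waves. This settles the planner's problem in CUY's model for all costs.

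The argument uses two features of that model: agents share one reward process, and they do not discount. We do not treat either extension. Our hardness proof uses unequal weights, and we leave open whether the square-root technology remains hard with equal weights.

\appendix
\section{Appendix}

\subsection{Proofs for the Social Planner's Solution}

\begin{proof}[Proof of Proposition \ref{prop:nested}]
Subscripts $x,z,\vee,\wedge$ denote values at $x$, $z$, $x\vee z$, $x\wedge z$. Adding the two optimality conditions that compare $x$ with $z$ gives $(\mu-\lambda)(K_x-K_z)\ge0$, so $K_x\ge K_z$. Let
\[
\delta=w(A(z)\setminus A(x))=w_\vee-w_x=w_z-w_\wedge .
\]
Comparing $x$ with $x\vee z$, and $z$ with $x\wedge z$, gives
\begin{equation}\label{eq:opt}
K_\vee-K_x\ge\delta/\lambda,\qquad K_z-K_\wedge\le\delta/\mu .
\end{equation}
Since $C$ is additively separable, $C_\vee+C_\wedge=C_x+C_z$.

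Suppose $x\wedge z=0$. Monotonicity of $F$ gives $K_\vee\le K_x+K_z$, so \eqref{eq:opt} yields $\delta/\lambda\le K_z\le\delta/\mu$. Hence $w_z=\delta=0$, so $z=0$ and both claims hold.

Suppose $x\wedge z\ne0$. By complementarity,
\begin{align*}
F_\vee(K_\vee-K_x)&\le C_x+C_z-C_\wedge-(F_x+F_z-F_\wedge)K_x\\
&=F_\wedge(K_z-K_\wedge)-(F_z-F_\wedge)(K_x-K_z).
\end{align*}
Together with \eqref{eq:opt}, this gives
\[
\delta\Big(\frac{F_\vee}{\lambda}-\frac{F_\wedge}{\mu}\Big)+(F_z-F_\wedge)(K_x-K_z)\le0 .
\]
Both terms are nonnegative, and the coefficient of $\delta$ is positive. So both terms vanish and $\delta=0$, which means $A(z)\subseteq A(x)$. If the inclusion is strict, optimality of $z$ gives $\mu(K_x-K_z)\ge w_x-w_z>0$. Then $F_z=F_\wedge$, and strict monotonicity gives $z=x\wedge z\le x$.
\end{proof}

The next three lemmas do not use complementarity.

\begin{lemma}\label{lem:mono}
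If $\theta$ and $\theta'$ solve the solo problems at costs $k<k'$, then $\theta'\le\theta$ almost surely.
\end{lemma}

\begin{proof}
Compare $\theta$ with $\theta\vee\theta'$ at cost $k$, and $\theta'$ with $\theta\wedge\theta'$ at cost $k'$. When we add the two inequalities, the rewards cancel, leaving $(k'-k)\,\E(\theta'-\theta)^+\le0$.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $\mathcal D\subseteq\X$ be closed and contain $0$ and a profile of weight $\bar w$. Define $\hat K,n_j,k_j,x^j,\theta_j$ using $\mathcal D$ in place of $\X$. Every policy with profiles in $\mathcal D$ has welfare at most $\sum_j(n_j-n_{j-1})V(k_j)$. If the alliances $A(x^j)$ are nested, the policy in Proposition \ref{prop:main}(ii) attains this bound.
\end{lemma}

\begin{proof}
Fix a policy. For $r\in[0,\bar w)$, let $\rho(r)=\inf\{s:w(x_s)\le r\}$. This is an integrable stopping time. As a function of $r$, it is constant between consecutive values in the finite set $w(\X)$. Also, $\rho(r)>s$ if and only if $r<w(x_s)$. Let $k(r)=k_j$ on $[n_{j-1},n_j)$. Path by path,
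\[
\sum_iw_iR_{\tau_i}=\int_0^{\bar w}R_{\rho(r)}\,dr,\qquad
\int_0^\infty\hat K(w(x_s))\,ds=\int_0^{\bar w}k(r)\rho(r)\,dr .
\]
Welfare \eqref{eq:welfare} therefore equals
\begin{equation}\label{eq:split}
\int_0^{\bar w}\E\big[R_{\rho(r)}-k(r)\rho(r)\big]\,dr-\E\int_0^\infty\big[K(x_s)-\hat K(w(x_s))\big]\,ds .
\end{equation}
The first integrand is at most $V(k(r))$ and the second is nonnegative. This proves the bound.

If the corner alliances are nested, Lemma \ref{lem:mono} shows that the proposed policy is feasible. It has $\rho(r)=\theta_j$ on $[n_{j-1},n_j)$, and its second integrand is zero.
\end{proof}

The following solution is due to \citet{DS}. We include a proof because we need uniqueness and arbitrary starting points.

\begin{lemma}\label{lem:solo}
In the Brownian benchmark, the unique solution of the solo problem at cost $k$ is $\theta=\inf\{s:Y_s\ge1/(2k)\}$, and $V(k)=M_0+\int_{Y_0}^\infty(1-2ky)^+dy$.
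\end{lemma}

\begin{proof}
Let $d=1/(2k)$. Since $M$ increases only when $Y=0$, It\^o's formula shows that $Y_s^2-s$ is a local martingale. In particular, $\theta$ is integrable. For integrable $\tau$, Doob's inequality makes $\sup_{s\le\tau}Y_s$ square integrable. Hence $\E Y_\tau^2=Y_0^2+\E\tau$ and $\E Y_\tau-Y_0=\E M_\tau-M_0$. It follows that
\[
\E[M_\tau-k\tau]=M_0+k(Y_0-d)^2-k\,\E(Y_\tau-d)^2 .
\]
If $Y_0\le d$, this is maximized exactly when $Y_\tau=d$. Any such $\tau$ satisfies $\tau\ge\theta$ and $\E\tau=d^2-Y_0^2=\E\theta$, so $\tau=\theta$. If $Y_0>d$, then $\E Y_\tau\ge Y_0$ implies $\E(Y_\tau-d)^2\ge(Y_0-d)^2$. Equality requires $Y_\tau=Y_0$, and so $\E\tau=0$. In both cases $V(k)=M_0+k((d-Y_0)^+)^2$, which is the stated integral.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Every corner profile at $n_j$ maximizes $w-\lambda K$ for all $\lambda$ in the nonempty open interval $(1/k_{j+1},1/k_j)$. Applying Proposition \ref{prop:nested} to two such profiles, in both orders, shows that their alliances coincide. Applying it to $x^j$ and $x^{j-1}$, whose weights differ, gives $A_{j-1}\subsetneq A_j$ and $x^{j-1}\le x^j$. Lemma \ref{lem:mono} completes (i). Lemma \ref{lem:bound} with $\mathcal D=\X$ gives (ii).

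For (iii), an optimal policy must attain the bound on each term of \eqref{eq:split}. The first term forces $\rho(r)=\theta_j$ on $[n_{j-1},n_j)$, so $w(x_s)=n_j$ on $[\theta_{j+1},\theta_j)$. The second makes $x_s$ a corner profile for almost every such $s$. By (i), its alliance is $A_j$. This determines the exit times.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:brown}]
Combine Proposition \ref{prop:main} and Lemma \ref{lem:solo} with the identity
\begin{equation}\label{eq:dual}
\max_x[w(x)-2yK(x)]=\max_r[r-2y\hat K(r)]=\sum_j(n_j-n_{j-1})(1-2yk_j)^+ ,
\end{equation}
which holds for all $y\ge0$ by the definition of $\hat K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:greedy}]
Suppose $b=x^{j-1}$ is a corner profile. By convexity of $\hat K$, the ratio is at least $k_j$ for every $x$ with $w(x)>w(b)$, and strictly larger if $w(x)>n_j$. At weight $n_j$, it equals $k_j$ exactly for corner profiles. These satisfy $x\ge b$ by Proposition \ref{prop:main}(i). The first claim follows by induction.

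The feasible set is the union, over $i\notin A(b)$, of the sets $\X_i=\{x\ge b:x_i>0\}$. Each $\X_i$ is a product of chains on which $F$ is supermodular. For $k\ge0$, the ratio at $x$ is at most $k$ if and only if
\[
\Gamma_k(x):=C(x)-K(b)F(x)-kF(x)\big(w(x)-w(b)\big)\le0 .
\]
On $\X_i$, both $F$ and $w-w(b)$ are nonnegative, nondecreasing, and supermodular, so their product is supermodular. Since $C$ is separable, $\Gamma_k$ is submodular on $\X_i$.

A rational submodular function on a family of sets closed under union and intersection can be minimized in oracle polynomial time, given the family's smallest and largest sets and its preorder \citep[Section 6]{Schrijver}. Encoding $x$ by $\{(l,\sigma):\sigma\in\Sigma_l,\ \sigma\le x_l\}$ makes $\X_i$ such a family on at most $Nq$ elements. So at most $N$ minimizations decide whether $k\ge k_j$.

The numerator and denominator of $k_j$ have $O(\log(2NH))$ bits. Bisection followed by continued-fraction rounding therefore finds $k_j$ exactly in polynomial time. The values of $\Gamma_{k_j}$ on the feasible set are nonnegative and have a known common denominator $Q$ of polynomial bit length. Minimizing the submodular function $\Gamma_{k_j}-w/(2Q\bar w)$ over the sets $\X_i$ yields a zero of $\Gamma_{k_j}$ of largest weight. There are at most $N$ rounds.
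\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:price}]
Write $S(x)=\sum_ix_i$. For $x\ne0$,
\[
\max_{p>0}\frac{pS(x)-C(x)}{p^2}=\frac{S(x)^2}{4C(x)}=\frac1{4K(x)} .
\]
Maximize over profiles with $m$ members and interchange the two maxima. For given $p$, the maximum of $pS(x)-C(x)$ is $\Pi_m(p)$, attained by the profiles described.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compare}]
By Corollary \ref{cor:brown}, $x$ maximizes $w-2yK$. Let $I=A(e)\setminus A(x)$, and let $x'$ add the agents in $I$ to $x$ at their scopes in $e$.

We claim that $S(x')\ge S(e)$. This is clear if $x_i\ge e_i$ on $A(x)\cap A(e)$. Otherwise, $0<x_i<e_i$ for some $i$. The planner could raise $x_i$, and the agent could lower $e_i$. Their first-order conditions and log-convexity give
\[
\frac2{S(x)}\le\frac{2C(x)}{S(x)c_i(x_i)}\le\frac{c_i'(x_i)}{c_i(x_i)}\le\frac{c_i'(e_i)}{c_i(e_i)}\le\frac2{S(e)},
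\]
which proves the claim. If $I\neq\emptyset$, then
\[
K(x')\le K(x)+\sum_{i\in I}\frac{c_i(e_i)}{F(e)}<K(x)+\frac{|I|}{2y},
\]
contradicting the optimality of $x$. So $I=\emptyset$, $x'=x$, and $F(x)\ge F(e)$.
\end{proof}

\subsection{Proofs for Team Search without Complementarities}

Throughout, we work in the Brownian benchmark with fixed scopes. \emph{Surplus} is welfare minus $\bar wM_0$. We write $A+i$ for $A\cup\{i\}$. For a chain $\C$ of alliances containing $\emptyset$, define
\[
\ell_A(y)=w(A)-2yK(A),\qquad U_\C(y)=\int_y^\infty\max_{A\in\C}\ell_A(v)\,dv,\qquad U(y)=\max_\C U_\C(y).
\]
Each $U_\C$ is continuously differentiable. Adding the whole team to a chain cannot lower $U_\C$. By Lemmas \ref{lem:bound} and \ref{lem:solo} and identity \eqref{eq:dual}, applied to chains, $U(y)$ is the largest surplus from initial drawdown $y$ among policies with a deterministic order. We say that $U$ has a \emph{kink} at $y_0>0$ if two chains attain $U(y_0)$ with different derivatives there.

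\begin{lemma}\label{lem:kink}
If $U$ has a kink at $y_0$, some policy has surplus above $U(y_0)$ from initial drawdown $y_0$.
\end{lemma}

\begin{proof}
Let $\Delta>0$ be the difference between the two derivatives, and let $0<h<y_0$. Keep the whole team $T$ until the drawdown reaches $y_0-h$ or $y_0+h$, and then follow the best deterministic order. During the wait, $M$ is constant, the two endpoints are equally likely, and the expected distance is $h^2$. Surplus is
\[
\tfrac12U(y_0-h)+\tfrac12U(y_0+h)-K(T)h^2\ge U(y_0)+\tfrac12\Delta h+o(h).
\]
This exceeds $U(y_0)$ for small $h$.
\end{proof}

\begin{lemma}\label{lem:gadget}
Consider teams indexed by $\eps>0$, each partitioned into sets $D$, $G$, and $\{b\}$. The set $G$ and its members' weights do not depend on $\eps$. Suppose $w(G)=8$, $w_b=1$, $w(D)=n\ge2/\eps$, and every member of $D$ has cost $F(D)/n$. Suppose also that $K(D+b)=1+\eps$ and that, for each nonempty $P\subseteq G$ and small $\eps$,
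\[
K(D\cup P)=1+2w(P)\eps+o(\eps),\qquad K(D\cup P+b)\ge1+4(w(P)+1)\eps .
\]
Then, for small $\eps$, $U$ has a kink at some $y_0>1/(8\eps)$.
\end{lemma}

\begin{proof}
Write $z=2\eps y$ and consider only $z\ge1/4$. We have $K(D)=1$ and $\ell_D(y)=n-2y$. For nonempty $P\subseteq G$,
\begin{equation}\label{eq:lines}
\begin{gathered}
\ell_{D+b}-\ell_D=1-z,\qquad \ell_{D\cup P}-\ell_D=w(P)\big(1-(2+o(1))z\big),\\
\ell_{D\cup P+b}-\ell_D\le(w(P)+1)(1-4z)\le0 .
\end{gathered}
\end{equation}
For any alliance $A$, monotonicity of $F$ gives $K(A\cup D)\le K(A)+w(D\setminus A)/n$. Hence $\ell_A\le\ell_{A\cup D}$ when $2y\le n$. At $2y=n$ we have $z\ge2$, so \eqref{eq:lines} gives $\ell_{A\cup D}\le\ell_D=0$ for small $\eps$. Since $\ell_A$ is nonincreasing, $\ell_A\le0$ whenever $2y\ge n$.

In computing $U$, we may therefore add $D$ to every nonempty member of a chain, insert $D$ itself, and delete all sets of the form $D\cup P+b$. Two kinds of chains remain. One is $\{\emptyset,D,D+b\}$. The others consist of $\emptyset$, $D$, and sets $D\cup P$, and we may assume that they include $D\cup G$. For $z\in[1/4,1/2]$, each of these chains has
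\[
U_\C(y)=(n/2-y)^2+\frac{f_\C(z)}{2\eps}.
\]
For the first, $f_\C(z)=(1-z)^2/2$. For each of the finitely many others, \eqref{eq:lines} shows that $f_\C$ converges to $2(1-2z)^2$ as $\eps\to0$, uniformly together with its derivative.

On $[1/4,1/2]$, the two limits cross only at $z=1/3$, where their derivatives are $-2/3$ and $-8/3$. By the intermediate value theorem, for small $\eps$ the first chain ties with the best of the others at a point near $1/3$. Their derivatives differ there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Both ``if'' statements follow from Proposition \ref{prop:main}.

\medskip\noindent\emph{Part (i).} Suppose $F$ is not complementary. Write a violated inequality as a telescoping sum of second differences. One of them is negative, so there are $D\neq\emptyset$ and distinct $a,b\notin D$ with
\[
F(D+a+b)+F(D)<F(D+a)+F(D+b).
\]
Let $n=2/\eps$, and give each member of $D$ weight $n/|D|$ and cost $F(D)/n$. Let $G=\{a\}$, $w_a=8$, and $w_b=1$. Choose $c_a$ and $c_b$ so that $K(D+a)=1+16\eps$ and $K(D+b)=1+\eps$. These costs are positive because $F$ is increasing. As $\eps\to0$,
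\[
K(D+a+b)\to\frac{F(D+a)+F(D+b)-F(D)}{F(D+a+b)}>1,
\]
so Lemma \ref{lem:gadget} applies to the team $D+a+b$. Give all other agents unit weights, and costs so high that $\ell_A<0$ on $[1/(8\eps),\infty)$ whenever $A$ contains one of them. They do not affect $U$ on that interval. Lemma \ref{lem:kink} completes the proof.

\medskip\noindent\emph{Part (ii), Step 1: a team with a kink.} If $\Phi$ is not convex, there are $0<\alpha<\beta$ with $\Phi'(\alpha)>\Phi'(\beta)$. Define $t>0$ by
\[
t\big(\Phi'(\alpha)-\Phi'(\beta)\big)+2\Phi(\alpha)=8\Phi(\beta).
\]
Form a team $T$ with unit weights as follows. The set $D$ has $n=\lceil2/\eps\rceil$ agents, each with scope $\alpha/n$ and cost $\Phi(\alpha)/n$. Agent $b$ has scope $\beta-\alpha$ and cost $(1+\eps)\Phi(\beta)-\Phi(\alpha)$. The set $G$ has eight agents, each with scope $t\eps$ and cost $\eps(t\Phi'(\alpha)+2\Phi(\alpha))$.

Then $K(D+b)=1+\eps$. For $P\subseteq G$ with $r\ge1$ members, first-order expansions of $\Phi$ at $\alpha$ and $\beta$ give
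\[
K(D\cup P)=1+2r\eps+o(\eps),\qquad K(D\cup P+b)=1+(1+8r)\eps+o(\eps).
\]
Since $1+8r>4(r+1)$, Lemmas \ref{lem:gadget} and \ref{lem:kink} apply. Fix a small $\eps$. There are $y_0>0$, $\eta>0$, and a policy for $T$ with surplus $U(y_0)+\eta$ from drawdown $y_0$.

\medskip\noindent\emph{Step 2: starting from zero drawdown.} Add $L$ new agents to $T$, each with cost $F(T)/(2y_0)$. For now, give them scope zero, and disregard alliances made up of new agents only, whose cost per distance is infinite. A nonempty $A\subseteq T$ together with $r$ new agents has the line
\[
\ell_{A,r}(y)=\ell_A(y)+r\Big(1-\frac{yF(T)}{y_0F(A)}\Big),
\]
and $\ell_{\emptyset,0}=0$. For $y\ge y_0$, we have $\ell_{A,r}\le\ell_A$. For $0<y<y_0$,
\[
\ell_{A,r}(y)-\ell_{T,L}(y)\le\ell_A(y)-\ell_T(y)-L\Big[1-\frac y{y_0}-\Big(1-\frac{yF(T)}{y_0F(A)}\Big)^+\Big],
\]
where the positive part is read as zero if $A=\emptyset$. The right side is zero for $A=T$, and the bracket is positive for $A\ne T$. So on $(0,y_0)$, the function $\max_{A,r}\ell_{A,r}-\ell_{T,L}$ is bounded uniformly in $L$ and tends to zero pointwise as $L\to\infty$.

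Intersecting a chain of the enlarged team with $T$ gives a chain. By dominated convergence, every deterministic order for the enlarged team has surplus, from zero drawdown, at most
\[
\int_0^{y_0}\ell_{T,L}(y)\,dy+U(y_0)+o(1)\qquad\text{as }L\to\infty,
\]
where $U$ still refers to $T$.

Instead, keep everyone until the drawdown reaches $y_0$, release the new agents, and follow the policy from Step 1. In the first phase, the expected gain in $M$ is $y_0$ and the expected distance is $y_0^2$. The surplus is therefore $\int_0^{y_0}\ell_{T,L}(y)\,dy+U(y_0)+\eta$. For large $L$, this beats every deterministic order.

Finally, fix such an $L$ and give the new agents a small positive scope. As that scope tends to zero, the surplus of our policy and each of the finitely many chain values $U_\C(0)$ converge to their values at scope zero. The strict inequality persists.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
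We reduce from \textsc{Subset Sum}: given positive integers $a_1,\dots,a_m$ and $B$, does some subset of the $a_i$ sum to $B$? Let agent 0 have scope 1, weight 1, and cost $B+2$. Let agent $i\ge1$ have scope $a_i$, weight $\eps$, and cost $a_i/\eps$. Put $Z=B+1$. An alliance with total scope $S$ that contains agent 0 has
\[
K^2=\frac{(Z+S)^2}{S}=4Z+\frac{(S-Z)^2}{S}.
\]
Every other nonempty alliance has $K=\sqrt S\ge1$ and weight at most $m\eps$.

If a subset sums to $B$, let it search with agent 0 as a single wave, and release the rest at once. By Lemma \ref{lem:solo}, welfare is at least $1/(8\sqrt Z)$.

Otherwise, every alliance containing agent 0 has $K\ge\kappa$, where $\kappa^2=4Z+1/(1+\sum_ia_i)$. By Lemmas \ref{lem:bound} and \ref{lem:solo} and identity \eqref{eq:dual}, the right side of \eqref{eq:integral} bounds welfare for any technology. Hence welfare is at most
\[
\int_0^\infty\big[(1+m\eps-2y\kappa)^++(m\eps-2y)^+\big]\,dy=\frac{(1+m\eps)^2}{4\kappa}+\frac{(m\eps)^2}{4}.
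\]
The gap $1/(8\sqrt Z)-1/(4\kappa)$ is at least an inverse polynomial in $B+\sum_ia_i$. So we can compute, in time polynomial in the input length, a rational $\eps$ and a rational threshold that separate the two cases.
\end{proof}

\end{document}
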